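\documentclass[12pt]{iopart}
\usepackage{iopams}
\usepackage{cite}
\eqnobysec

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\CA{{\mathcal A}}
\def\CD{{\mathcal D}}
\def\CG{{\mathcal G}}
\def\CH{{\mathcal H}}
\def\CL{{\mathcal L}}
\def\CP{{\mathcal P}}
\def\CZ{{\mathcal Z}}
\def\re{\mathop{\rm Re}\nolimits}
\def\im{\mathop{\rm Im}\nolimits}
\def\sgn{\mathop{\rm sgn}\nolimits}
\def\Pf{\mathop{\rm Pf}\nolimits}
\newcommand{\tens}[1]{\boldsymbol{\mathsf{#1}}}

\begin{document}

\title[Multispin Ising chain in a field]{Exact solution of the Ising chain with multispin interactions in a field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Ising chain with a coupling $K$ between $m$ consecutive spins is solved in a field $H$, for every $m$ and both signs of $K$. The $2^{m-1}$ eigenvalues of the transfer matrix are obtained from the factorisations $P(z)=p(z)p(1/z)$ of a Laurent polynomial with five terms. All the spin correlation functions are explicit Pfaffians, and the correlation length $\xi$ is given by two identified roots of $P$. At large $m$, $\xi$ grows as $m^2$ on the line $|\sinh2K\sinh2H|=1$ and as $m$ away from it, except in a frustrated region where it grows as $m^3$. The three amplitudes and the crossover functions are calculated. In the frustrated region the chain is modulated and its two-spin correlation function tends to a theta function. We also find the necessary and sufficient condition on $m$ and $N$ for a ferromagnetic ring of $N$ spins to develop the two-dimensional Ising singularity, and show that the chain is solvable by radicals if and only if $m\leq4$.
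\end{abstract}

\section{Introduction}

Interactions between more than two Ising spins occur in several classic solvable models. The eight-vertex model~\cite{baxter71} has a spin formulation with a four-spin term~\cite{wu71,kadanoff71}, and the Baxter--Wu model~\cite{baxter73} is built on three-spin products. Products of $m$ consecutive spins also define a family of self-dual quantum chains, for which the nature of the transition changes with $m$~\cite{turban82,penson82}.

Here we are concerned with the classical chain
\be
-\beta\CH_N=K\sum_{k=1}^N\sigma_k\sigma_{k+1}\cdots\sigma_{k+m-1}+H\sum_{k=1}^N\sigma_k\,,\qquad \sigma_k=\pm1\,,
\label{H}
\ee
with $m\geq2$, $K\neq0$ and periodic boundary conditions (BC), $\sigma_{k+N}=\sigma_k$. A global spin flip changes $(K,H)$ into $((-1)^mK,-H)$, so that $H\geq0$ covers all real couplings provided both signs of $K$ are kept. When $K<0$ the two terms in~\eref{H} compete.

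At $H=0$ the chain has been solved for any $m$~\cite{fan11,turban16}, and its spin-$S$ version has been studied numerically~\cite{suzuki24}. Mattis and Galler treated the case $m=3$ in a field~\cite{mattis83}. For general $m$, Turban~\cite{turban16} used a change of variables due to Suzuki~\cite{suzuki72} to transform the chain in a field into a zero-field two-dimensional (2D) Ising model wound on a helix. He concluded that the Onsager singularity~\cite{onsager44} appears at $\sinh2K\sinh2H=1$ when $N/m\to\infty$ and $m\to\infty$. He also deduced an integral for the ferromagnetic free energy at finite $m$ from the partition functions of twisted tori, found by Liaw {\it et al}~\cite{liaw06} (see also~\cite{izmailian07}). The mapping was later extended to Potts variables~\cite{turban17}. To our knowledge the spectrum, the correlation functions and the correlation length for general $m$ have been obtained only at $H=0$.

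We calculate these quantities at any $H$. The geometry is the screw of Kramers and Wannier~\cite{kramers41}, and the starting point is the spinor method~\cite{kaufman49,schultz64}. Pfaffian expressions for bond correlations are familiar on the infinite plane~\cite{montroll63,hecht67}. On the helix, however, the transfer matrix adds one spin at a time. It is not symmetric, and a Fourier transformation along a row does not diagonalise it. Its modes are complex roots of a polynomial, so one has to find which products of roots belong to the spectrum and how they are ordered. Both questions are answered below.

Section~2 gives the fermionic form of the transfer matrix, and section~3 its spectrum. The free energy and the correlation length follow in section~4, and the correlation functions in section~5. Large values of $m$ are examined in section~6. The condition for a 2D singularity is established in section~7, and section~8 is a summary. Three appendices deal with the roots, the leading amplitude and solvability by radicals.

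\section{Fermionic form of the transfer matrix}

We write $c_K=\cosh2K$, $s_K=\sinh2K$, and similarly $c_H$, $s_H$. For any $N\geq1$ the partition function is $\CZ_N=\Tr\tens{T}^N$, where
\be
\tens{T}\,|\sigma_1\ldots\sigma_{m-1}\rangle=\sum_{\sigma_m=\pm1}\e^{K\sigma_1\cdots\sigma_m+H\sigma_1}\,|\sigma_2\ldots\sigma_m\rangle\,.
\label{T}
\ee
Following~\cite{turban16}, put $\sigma_j=\tau_j\tau_{j+1}$. Let $X_j$ and $Z_j$ be the Pauli matrices which flip and measure $\tau_j$ on the $2^m$ states $|\tau_1\ldots\tau_m\rangle$. Let $Q=X_1\cdots X_m$ and $\Pi_\pm=(1\pm Q)/2$, and define
\be\fl
U_K=\e^K+\e^{-K}X_1\,,\qquad U_H=\e^{HZ_1Z_2}\,,\qquad D\,|\tau_1\ldots\tau_m\rangle=|\tau_2\ldots\tau_m\tau_1\rangle\,.
\ee
The product $DU_KU_H$ sends $|\tau_1\ldots\tau_m\rangle$ to $\sum_{\tau'}\e^{K\tau_1\tau'+H\tau_1\tau_2}|\tau_2\ldots\tau_m\tau'\rangle$. The even states $|\tau\rangle+|{-\tau}\rangle$ are labelled by $\sigma_1,\ldots,\sigma_{m-1}$, and on them this operator is $\tens{T}$. We are free to modify it on the odd states, and we shall use
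\be
F=\Delta\,U_KU_H\,,\qquad \Delta=D\,(\Pi_++X_1\Pi_-)\,.
\label{F}
\ee
Thus $F$ commutes with $Q$ and reduces to $\tens{T}$ when $Q=1$.

The Jordan--Wigner operators $a_j=X_1\cdots X_{j-1}Z_j$ and $b_j=a_jX_j$ anticommute with one another, and
\be
a_j^2=1\,,\quad b_j^2=-1\,,\quad X_j=a_jb_j\,,\quad \sigma_1=Z_1Z_2=b_1a_2\,.
\ee
One has $D^{-1}a_jD=X_1a_{j+1}$ for $j<m$ and $D^{-1}a_mD=QX_1a_1$. Conjugation by $\Pi_++X_1\Pi_-$ changes an operator $y$ which anticommutes with $Q$ into $X_1y\,\Pi_++yX_1\Pi_-$. Hence $\Delta^{-1}a_j\Delta=a_{j+1}$ with $a_{m+1}=-a_1$. Since $\Delta$ shifts the $X_j$ cyclically, the same relation holds for the $b_j$. Conjugation by $U_K$ mixes only $a_1$ and $b_1$, and conjugation by $U_H$ only $b_1$ and $a_2$. The map $Rx=F^{-1}xF$ therefore acts linearly on the $2m$ generators:
\be\fl
\begin{array}{ll}
Ra_j=a_{j+1}\quad(2\leq j<m)\,,&Rb_j=b_{j+1}\quad(1\leq j<m)\,,\\[1mm]
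Ra_1=c_Ha_2-s_Hb_1\,,&\\[1mm]
s_KRa_m=-c_Ka_1-(c_Hb_1-s_Ha_2)\,,\quad&s_KRb_m=-a_1-c_K(c_Hb_1-s_Ha_2)\,.
\end{array}
\label{R}
\ee

Only four matrix elements of the resolvent of $R$ will be needed. With $c=\cosh H$ and $s=\sinh H$, let
\be
\psi=c\,a_2-s\,b_1\,,\qquad \chi=c\,b_1-s\,a_2\,,
\ee
so that $\psi^2=1$, $\chi^2=-1$, $\{\psi,\chi\}=0$ and $\sigma_1=\chi\psi$. Put $\hat x=z(z-R)^{-1}x$, which implies $\widehat{Rx}=z(\hat x-x)$. Let $\equiv$ denote equality up to a combination of the generators other than $a_2$ and $b_1$. Such combinations anticommute with $\psi$ and $\chi$. The first two lines of~\eref{R} give
\be\fl
z\hat a_1\equiv c\hat\psi-s\hat\chi\,,\qquad
\widehat{Ra_m}\equiv z^{m-1}(\hat a_2-a_2)\,,\qquad
\widehat{Rb_m}\equiv z^m(\hat b_1-b_1)\,,
\ee
and the last line becomes
\bea
\fl s_Kz^m\bigl[c(\hat\psi-\psi)+s(\hat\chi-\chi)\bigr]+c_K(c\hat\psi-s\hat\chi)+z(c\hat\chi-s\hat\psi)\equiv0\,,\nonumber\\
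\fl s_Kz^m\bigl[c(\hat\chi-\chi)+s(\hat\psi-\psi)\bigr]+z^{-1}(c\hat\psi-s\hat\chi)+c_K(c\hat\chi-s\hat\psi)\equiv0\,.
\eea
Combining these equations with coefficients $(c,-s)$ and $(-s,c)$, one finds
\be\fl
(s_Kz^m+d)\,\hat\psi-n(z)\,\hat\chi\equiv s_Kz^m\psi\,,\qquad
(s_Kz^m+d)\,\hat\chi-n(1/z)\,\hat\psi\equiv s_Kz^m\chi\,,
\label{sys}
\ee
where
\be\fl
d(z)=c_Kc_H-\frac{s_H}{2}(z+z^{-1})\,,\qquad n(z)=c_Ks_H-z\cosh^2H-z^{-1}\sinh^2H\,.
\ee
Direct multiplication shows that
\be
n(z)\,n(1/z)=d(z)^2-s_K^2\,.
\label{nn}
\ee
The determinant of~\eref{sys} is then $2s_Kz^mP(z)$, with
\be
P(z)=c_Kc_H-\frac{s_H}{2}(z+z^{-1})+\frac{s_K}{2}(z^m+z^{-m})\,.
\label{P}
\ee
Solving~\eref{sys} and setting $t(z)=s_K(z^m-z^{-m})/2$, we obtain
\be\fl
\{\hat\psi,\psi\}=-\{\hat\chi,\chi\}=1+\frac{t(z)}{P(z)}\,,\qquad
\{\hat\psi,\chi\}=-\frac{n(z)}{P(z)}\,,\qquad
\{\hat\chi,\psi\}=\frac{n(1/z)}{P(z)}\,.
\label{res}
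\ee
At $H=0$ and real $K$ the roots of $P$ satisfy $z^{\pm m}=-\tanh K$. They are simple and $t$ does not vanish on them, and this remains true for neighbouring complex couplings. All $2m$ roots are then poles of the resolvent, so that
\be
\det(z-R)=\frac{2}{s_K}\,z^mP(z)\,.
\label{char}
\ee
By analyticity~\eref{char} holds whenever $s_K\neq0$.

\section{Spectrum and partition function for periodic BC}

In this section $K$ and $H$ may be complex. We call them generic when $s_K\neq0$ and the roots of $P$ are simple. The generic couplings form a connected set, being the complement of the zeros of an analytic function on $\mathbb{C}^2$. Since $P(z)=P(1/z)$, a root at $z=\pm1$ would be multiple. Hence the roots form $m$ pairs $\{\zeta,1/\zeta\}$.

Let $x_z$ be the eigenvector of $R$ with eigenvalue $z$. Because $R$ preserves anticommutators, $\{x_z,x_{z'}\}=0$ unless $zz'=1$. The anticommutator is non-degenerate, so we may take $\{x_z,x_{1/z}\}=1$, and we have $m$ fermion modes. Let $S=\{\zeta_1,\ldots,\zeta_m\}$ contain one root of each pair. Up to a factor, there is a unique state $|S\rangle$ annihilated by all the $x_\zeta$ with $\zeta\in S$. These $2^m$ states form a basis, and by uniqueness they are eigenstates of $F$ and $Q$. Replacing $\zeta$ by $1/\zeta$ in $S$ gives the state $x_{1/\zeta}|S\rangle$. This reverses $Q$ and multiplies the eigenvalue of $F$ by $\zeta$.

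It remains to find the overall factor of the eigenvalues and the sets $S$ for which $Q=1$. Consider the polynomials $p$ of degree $m$ such that
\be
p(z)\,p(1/z)=P(z)\,.
\label{fac}
\ee
There are two of them for each $S$, namely
\be
p(z)=p(0)\prod_{\zeta\in S}(1-\zeta z)\,,\qquad p(0)^2\prod_{\zeta\in S}(-\zeta)=\frac{s_K}{2}\,.
\label{p}
\ee
Now $P(\pm1)=q_\pm^2$, where, with $K'=(-1)^mK$,
\be\fl
q_+=\e^K\cosh H-\e^{-K}\sinh H\,,\qquad q_-=\e^{K'}\cosh H+\e^{-K'}\sinh H\,.
\ee
We say that a solution of~\eref{fac} is admissible when
\be
p(1)=q_+\,,\qquad p(-1)=q_-\,.
\label{adm}
\ee
The substitution
\be
1-\zeta z\ \longrightarrow\ \zeta-z
\label{sub}
\ee
in~\eref{p} preserves~\eref{fac} and replaces $\zeta$ by $1/\zeta$. It multiplies $p(0)$ by $\zeta$, reverses $p(1)$ and leaves $p(-1)$ unchanged. Together with $p\to-p$, it generates all the solutions. There are therefore $2^{m-1}$ admissible polynomials, obtained from any one of them by an even number of substitutions.

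We claim that, when $p$ is admissible, $|S\rangle$ is even and its eigenvalue is $\Lambda=2p(0)$. By the two transformation rules just found, it is enough to check this for one admissible $p$.

At $H=0$ and real $K$ take $p=\cosh K+z^m\sinh K$, for which $S$ consists of the roots of $\zeta^m=-\tanh K$. According to~\eref{R}, the operators $a_j-b_j=a_j(1-X_j)$ span an invariant subspace on which $R^m=-\tanh K$. They annihilate $\sum_\tau|\tau\rangle$, which is thus $|S\rangle$. This state is even, with eigenvalue $2\cosh K=2p(0)$.

Now follow $S$, $p$ and $\Lambda$ continuously along any path of generic couplings. The parity of $|S\rangle$ and the signs $p(\pm1)/q_\pm$ cannot change. The product of the $2^m$ eigenvalues of $F$ is
\be
\Bigl(\Lambda^2\prod_{\zeta\in S}\zeta\Bigr)^{2^{m-1}}=\det F=(2s_K)^{2^{m-1}}\det\Delta\,,
\ee
so that $\Lambda^2\prod\zeta/s_K$ is constant along the path. By~\eref{p} the same is true of $p(0)^2\prod\zeta/s_K$. Hence $\Lambda/p(0)$ keeps the value 2, and the claim follows.

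Thus {\it the eigenvalues of $\tens{T}$ are the numbers $2p(0)$, where $p$ runs over the solutions of~\eref{fac} and~\eref{adm}}. In terms of any one admissible $p$ they are
\be
\Lambda_I=2p(0)\prod_{j\in I}\zeta_j\,,\qquad I\subset\{1,\ldots,m\}\,,\quad |I|\ \mbox{even}\,.
\label{spec}
\ee
Non-generic couplings are reached by taking limits. Summing the $N$th powers gives
\bea
\CZ_N&=&\frac{[2p(0)]^N}{2}\Bigl[\,\prod_{j=1}^m(1+\zeta_j^N)+\prod_{j=1}^m(1-\zeta_j^N)\Bigr]\nonumber\\
&=&2^{N-1}\Bigl[\,\prod_{z^N=-1}p(z)+\prod_{z^N=1}p(z)\Bigr]\,,
\label{ZN}
\eea
with no restriction relating $N$ to $m$. In the second form each pair $\{z,1/z\}$ contributes $P(z)$ and the points $z=\pm1$ contribute $q_\pm$. This form is the counterpart, for the $\sigma$ ring, of the products known for twisted tori~\cite{liaw06}.

For $m=2$ the two eigenvalues have product $2s_K$ and sum $q_++q_-=2\e^K\cosh H$, as they should for the ordinary chain. At $H=0$, \eref{spec} gives $\Lambda_I^m=(2\cosh K)^m(\tanh K)^{|I|}$, which is the spectrum of $\tens{T}^m$ found in~\cite{turban16}.

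\section{Free energy and correlation length at \boldmath{$H\neq0$}}

From now on $K$ is real and $H>0$. Define the field $H_c$ by $|s_K|\sinh2H_c=1$, that is $\tanh H_c=\e^{-2|K|}$, and let
\be\fl
A=\frac{c_Kc_H}{|s_K|}\,,\qquad B=\frac{s_H}{|s_K|}\,,\qquad \gamma_0=2|H-H_c|\,,\qquad\mbox{so that}\quad A-B=\cosh\gamma_0\,.
\ee
On the half-strip $\re w\geq0$, $0\leq\im w\leq\pi$, we use the continuation of Onsager's function defined by
\be
\cosh\gamma(w)=A-B\cosh w\,,\qquad \re\gamma\geq0\,,\quad -\pi\leq\im\gamma\leq0\,.
\label{gamma}
\ee
It is shown in appendix~A that the roots of $P$ are $\e^{\pm w_\ell}$, with $w_\ell=\kappa_\ell+i\varphi_\ell$ and $-m<\ell\leq m$. The label $\ell$ is odd when $K>0$ and even when $K<0$. The roots have the following properties:
\begin{itemize}
\item For $\ell\geq0$, $w_\ell$ is the unique solution in the half-strip of
\be
mw=\gamma(w)+i\pi\ell\,.
\label{quant}
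\ee
One has $\varphi_0=0$ and $\varphi_m=\pi$. Otherwise $0<\varphi_\ell<\pi$ and $w_{-\ell}=\overline{w_\ell}$. The only exception is that, for $\ell=1$, \eref{quant} may instead have two real solutions $w_{\pm1}$, possibly equal.
\item $\kappa_\ell$ increases strictly with $|\ell|$. It is positive, except that $\kappa_0=0$ at $H=H_c$.
\end{itemize}

Leave aside the line $K<0$, $H=H_c$, which is reached by continuity. Take $S=\{\e^{-w_\ell}\}$ in~\eref{p}. This set is closed under conjugation and $P>0$ on the unit circle, so $p$ can be chosen real with $p(0)>0$. It has no zero in the closed unit disc, hence $p(\pm1)>0$. On the other hand $q_-$ is always positive, and $q_+$ is negative exactly in the region
\be
K<0\,,\qquad H>H_c\,,
\label{fr}
\ee
which we call frustrated. Outside this region $p$ is admissible, and by~\eref{spec} it gives the largest eigenvalue $\Lambda$. Inside it, an odd number of substitutions~\eref{sub} is required. The largest eigenvalue is then obtained with a single substitution, made on the root with the smallest $\kappa_\ell$, namely $\ell=0$.

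From here on $S$ denotes the set belonging to the largest eigenvalue. Its elements are $\zeta_\ell=\e^{-w_\ell}$, except that $\zeta_0=\e^{+\kappa_0}$ in the frustrated region. With $\theta=1$ in that region and $\theta=0$ elsewhere, \eref{p} and Jensen's formula give the bulk free energy per spin:
\be\fl
-\beta f_b=\ln\Lambda=\frac12\ln|2s_K|+\frac12\sum_\ell\kappa_\ell-\theta\kappa_0
=\ln2+\frac{1}{4\pi}\int_0^{2\pi}\!\!d\varphi\,\ln P(\e^{i\varphi})-\theta\kappa_0\,.
\label{fb}
\ee
For $K>0$ the integral is equivalent to the one in appendix~B of~\cite{turban16}. The term $-\theta\kappa_0$ shows that the integral alone does not give the free energy for both signs of $K$.

Define the correlation length by $\e^{-1/\xi}=|\Lambda'|/\Lambda$, where $\Lambda'$ is a subdominant eigenvalue. The ordering of the $\kappa_\ell$ shows that $\Lambda'/\Lambda=\zeta_1\zeta_{-1}$ for $K>0$ and $\Lambda'/\Lambda=\zeta_0\zeta_{\pm2}$ for $K<0$ (only $\zeta_0\zeta_2$ when $m=2$). Therefore, for every $m$,
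\be
\frac1\xi=\left\{
\begin{array}{ll}
\kappa_1+\kappa_{-1}\,,&K>0\,,\\[1mm]
\kappa_2+\sgn(H_c-H)\,\kappa_0\,,\qquad&K<0\,.
\end{array}\right.
\label{xi}
\ee

\section{Correlation functions at \boldmath{$H\neq0$}}

The entries of $\tens{T}^{m-1}$ are positive, so $\Lambda$ is simple and strictly dominant. Suppose first that the couplings are generic, and let $\langle S|$ be the left eigenvector with $\langle S|S\rangle=1$. Write $x(k)=R^kx$. For $k_1>\cdots>k_n$ and $N\to\infty$,
\be
\langle\sigma_{k_1}\cdots\sigma_{k_n}\rangle=\langle S|\chi(k_1)\psi(k_1)\cdots\chi(k_n)\psi(k_n)|S\rangle\,.
\label{npt}
\ee
For $\zeta\in S$ one has $x_\zeta|S\rangle=0$ and $\langle S|x_{1/\zeta}=0$, so Wick's theorem applies. The contraction $\langle S|xy|S\rangle$ is the anticommutator with $y$ of the component of $x$ along the $x_\zeta$, $\zeta\in S$. This component is a contour integral of the resolvent, so that
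\be
\langle S|x(r)\,y|S\rangle=\oint_S\frac{dz}{2\pi i}\,z^{r-1}\{\hat x,y\}\,,\qquad r\geq0\,,
\label{contr}
\ee
where the contour encloses $S$ and no other root of $P$. In view of~\eref{res} we define, for $r\geq1$,
\be\fl
u_{\pm r}=\pm\oint_S\frac{dz}{2\pi i}\,z^{r-1}\frac{t(z)}{P(z)}\,,\qquad
g_{\pm r}=\oint_S\frac{dz}{2\pi i}\,z^{r-1}\frac{n(z^{\mp1})}{P(z)}\,.
\label{ug}
\ee
We set $u_0=0$ and define $g_0$ by the second formula with the upper signs. Then
\be\fl
\langle\psi(r)\psi\rangle=-\langle\chi(r)\chi\rangle=u_r\,,\qquad\langle\psi(r)\chi\rangle=-g_{-r}\,,\qquad\langle\chi(r)\psi\rangle=g_r\,,
\ee
the last relation being valid also at $r=0$. Equation~\eref{npt} becomes the Pfaffian of a matrix made of $2\times2$ blocks:
\be
\langle\sigma_{k_1}\cdots\sigma_{k_n}\rangle=\Pf\left[\left(
\begin{array}{cc}
-u_{k_i-k_j}&g_{k_i-k_j}\\
-g_{k_j-k_i}&u_{k_i-k_j}
\end{array}\right)\right]_{i,j=1}^n\,.
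\label{pf}
\ee
By continuity this remains true when $w_1=w_{-1}$. On the line $K<0$, $H=H_c$ it holds as a limit. When $K>0$ or $H<H_c$ the contour may be taken to be the unit circle, and $u_r$, $g_r$ are Fourier coefficients.

In particular the magnetisation is $g_0$, and the connected two-spin function is
\be
\CG(r)=\langle\sigma_0\sigma_r\rangle-\langle\sigma_0\rangle^2=u_r^2-g_r\,g_{-r}\,,\qquad r\geq1\,.
\label{G}
\ee
For generic couplings the integrals are sums over simple poles. At a root of $P$, \eref{nn} gives $n(\zeta)n(1/\zeta)=t(\zeta)^2$, and $t(\zeta)\neq0$ because $|\zeta|\neq1$. The diagonal terms of the double sum in~\eref{G} therefore cancel, leaving
\bea
\CG(r)=\sum_{\ell<\ell'}\CA_{\ell\ell'}\,(\zeta_\ell\zeta_{\ell'})^r\,,\qquad
\CA_{\ell\ell'}=-\nu_\ell\nu_{\ell'}\frac{(\eta_\ell-\eta_{\ell'})^2}{\eta_\ell\,\eta_{\ell'}}\,,\label{Gsum}\\
\nu_\ell=\frac{t(\zeta_\ell)}{m\,t(\zeta_\ell)-s_H(\zeta_\ell-\zeta_\ell^{-1})/2}\,,\qquad
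\eta_\ell=\frac{n(\zeta_\ell)}{t(\zeta_\ell)}=\frac{t(\zeta_\ell)}{n(1/\zeta_\ell)}\,.\label{nueta}
\eea
In appendix~B we check that the leading amplitude does not vanish. Thus~\eref{xi} is the actual decay length of the spin correlations, the confluent case $w_1=w_{-1}$ being left aside.

As $H\to0$ one has $\nu_\ell=1/m$ and $\eta_\ell\propto\zeta_\ell$. For $m>2$, \eref{Gsum} then vanishes unless $m$ divides $r$, in which case it equals $(\tanh K)^{2r/m}$. This is the zero-field result of~\cite{turban16}.

\section{Correlations at large \boldmath{$m$}}

First fix $K$ and $H\neq H_c$. Near $w=0$ the function $\gamma$ is analytic, with
\be
\gamma(w)=\gamma_0-\CD w^2+O(w^4)\,,\qquad \CD=\frac{B}{2\sinh\gamma_0}\,.
\ee
For fixed $\ell$ the implicit function theorem provides a solution of~\eref{quant}, which is $w_\ell$ by uniqueness:
\be
w_\ell=\frac{\gamma_0+i\pi\ell}{m}-\CD\,\frac{(\gamma_0+i\pi\ell)^2}{m^3}+O(m^{-5})\,.
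\label{wl}
\ee
Outside the frustrated region the two terms in~\eref{xi} add up to $2\gamma_0/m+O(m^{-3})$. Inside it their leading parts cancel, and $\kappa_2-\kappa_0=4\pi^2\CD/m^3+O(m^{-5})$. There $|s_K|\sinh\gamma_0=c_Ks_H-c_H$, so that $1/(2\CD)=c_K-\coth2H$.

Next approach the critical field, setting
\be
H=H_c-\frac{v\lambda}{2m}\,,\qquad v=\sinh2H_c=\frac{1}{|s_K|}\,,
\ee
with $K$ and $\lambda$ fixed. Then $B\to v^2$ and $\gamma_0=v|\lambda|/m$. For $\ell\geq1$ put $w=i\pi\ell/m+\omega/m^2$. Locally uniformly in $\omega$,
\be
2m^2\bigl[\cosh(\omega/m)-A+B\cosh w\bigr]\ \longrightarrow\ \omega^2-v^2(\lambda^2+\pi^2\ell^2)\,.
\ee
By Hurwitz's theorem the left-hand side has a zero tending to $v(\lambda^2+\pi^2\ell^2)^{1/2}$. At this zero $\omega/m$ is small with a positive real part, hence equal to $\gamma(w)$, and~\eref{quant} is satisfied. Thus $m^2\kappa_\ell\to v(\lambda^2+\pi^2\ell^2)^{1/2}$. The same limit holds for $\ell=0$, as follows from $\cosh m\kappa_0-1+B(\cosh\kappa_0-1)=\cosh\gamma_0-1$. Equation~\eref{xi} gives the crossover functions
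\be
\lim_{m\to\infty}\frac{m^2}{v\,\xi}=\left\{
\begin{array}{ll}
2\sqrt{\lambda^2+\pi^2}\,,&K>0\,,\\[1mm]
\lambda+\sqrt{\lambda^2+4\pi^2}\,,\qquad&K<0\,.
\end{array}\right.
\label{cross}
\ee
At fixed couplings there are consequently three growth laws:
\be\fl
\xi\sim\left\{
\begin{array}{ll}
\displaystyle\frac{m}{4|H-H_c|}\,,&K>0,\ H\neq H_c\quad\mbox{or}\quad K<0,\ H<H_c\,,\\[4mm]
\displaystyle\frac{|\sinh2K|}{2\pi}\,m^2\,,&H=H_c\,,\\[4mm]
\displaystyle\frac{\cosh2K-\coth2H}{2\pi^2}\,m^3\,,\qquad&K<0,\ H>H_c\,.
\end{array}\right.
\label{three}
\ee
On the critical line, $\xi/m$ is the length in turns of the helix. It agrees with the conformal prediction~\cite{cardy84} for the energy density on a cylinder of circumference $m$, with anisotropy factor $v$.

In the frustrated region the whole correlation function can be obtained on the scale $m^3$. This requires two bounds, uniform in $\ell$.

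The first concerns the amplitudes. We have $m\kappa_0\to\gamma_0$, and $m\kappa_m$ is bounded because $\cosh m\kappa_m=A+B\cosh\kappa_m$. By the ordering proved in appendix~A, all the $m\kappa_\ell$ lie in a fixed compact subset of $(0,\infty)$. Then $|t(\zeta_\ell)|$ is bounded above and away from zero, and $n(\zeta_\ell^{\pm1})$ is bounded. It follows from~\eref{nueta} that $m\nu_\ell\to1$ and that $\CA_{\ell\ell'}=O(m^{-2})$ uniformly.

The second concerns the decay rates. Let $h(\kappa)=\cosh m\kappa+B\cosh\kappa$, so that $h(\kappa_0)=A$. The real part of~\eref{gamma} gives $\cosh m\kappa_\ell\geq A-B\cosh\kappa_\ell\cos\varphi_\ell$, whence
\be
h(\kappa_\ell)-h(\kappa_0)\geq B\,(1-\cos\varphi_\ell)\,.
\ee
On this range $h'=O(m)$, while~\eref{gamma} and~\eref{quant} imply $\pi\geq|\varphi_\ell|\geq\pi(|\ell|-1)/m$. Hence, for some constant $C>0$,
\be
\kappa_\ell-\kappa_0\geq C\ell^2/m^3\,,\qquad|\ell|\geq2\,.
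\label{dom}
\ee

Now let $r\geq\epsilon m^3$, with $\epsilon>0$ fixed. The terms of~\eref{Gsum} which do not contain $\zeta_0$ sum to $O(\e^{-2\kappa_0r})$ and are negligible. For fixed $\ell=2k\neq0$, both $n(\zeta_0)$ and $n(\zeta_\ell)$ tend to $n(1)=|s_K|\sinh\gamma_0$, whereas $\zeta_0^m\to\e^{\gamma_0}$ and $\zeta_\ell^m\to\e^{-\gamma_0}$. Thus $\eta_0\to-1$, $\eta_\ell\to1$ and $m^2\CA_{0\ell}\to4$. Moreover~\eref{wl} gives $w_{2k}-\kappa_0=k^2/\xi+ik\varphi_2+O(m^{-5})$. This error is negligible for $r\leq m^4$, and for larger $r$ the terms themselves tend to zero. By~\eref{dom} the limit can be taken term by term, and
\be\fl
m^2\,\CG(r)=8\sum_{k=1}^\infty\e^{-k^2r/\xi}\cos(k\varphi_2r)+o(1)\,,\qquad
\varphi_2=\frac{2\pi}{m}-\frac{4\pi\CD\gamma_0}{m^3}+O(m^{-5})\,,
\label{theta}
\ee
uniformly for $r\geq\epsilon m^3$. The couplings enter only through $\xi$ and $\varphi_2$. The chain is modulated with a period close to $m$, and the modulation stays coherent over a number of periods of order $m^2$.

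Equation~\eref{theta} has a simple interpretation. For $K<0$ the bonds cannot all be satisfied around the helix, and for $H>H_c$ a domain wall runs along its axis. The wall is met once per turn, at the cost $m\kappa_0\simeq\gamma_0$ which appears in~\eref{fb}. Its position performs a random walk around the cylinder, and the sum in~\eref{theta} is the non-uniform part of the heat kernel on a circle. The corresponding power-law gap of the Ising strip with antiperiodic BC is known from~\cite{cabrera87,barber87}.

\section{Condition for a 2D singularity}

We finally ask, for $K,H>0$, which sequences $m=m(N)$ lead to the Onsager free energy,
\be
\lim_{N\to\infty}\frac{\ln\CZ_N}{N}=\ln2+\frac{1}{8\pi^2}\int_0^{2\pi}\!\!d\varphi\int_0^{2\pi}\!\!d\vartheta\,\ln\CP(\varphi,\vartheta)\,,
\label{ons}
\ee
where $\CP=c_Kc_H-s_H\cos\varphi+s_K\cos\vartheta$. Let $\delta(N,m)$ be the length of the shortest non-zero vector of the lattice
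\be
\CL=\{(x,y)\in\mathbb{Z}^2:\ x+my\equiv0\ \ ({\rm mod}\ N)\}\,.
\ee

Suppose that $\delta\to\infty$. Since $q_\pm>0$, each product in the second line of~\eref{ZN} is a product of $\CP(\varphi,m\varphi)^{1/2}$ over $N$ equally spaced angles. The average of $\e^{i(x+my)\varphi}$ over these angles is $\pm1$ when $(x,y)\in\CL$ and zero otherwise. For $H\neq H_c$ the function $\ln\CP$ is real analytic, and its Fourier coefficients decay exponentially. Both averages of $\ln\CP$ then differ from its mean value by a quantity exponentially small in $\delta$, which gives~\eref{ons}. The result extends to $H=H_c$ because $|\partial_H\ln\CZ_N|\leq N$.

Suppose instead that $\delta$ does not tend to infinity. Along a subsequence, $\CL$ has a fixed shortest vector $\boldsymbol{e}$. In the $\tau$ variables $\CZ_N=(\CZ^++\CZ^-)/2$, where $\CZ^\pm$ corresponds to $\tau_{k+N}=\pm\tau_k$. The high-temperature expansions of $\CZ^\pm$ differ only by signs, so $0<\CZ^-\leq\CZ^+$ and the limit is determined by $\CZ^+$. This is the partition function of the square-lattice ferromagnet on the torus $\mathbb{Z}^2/\CL$. The vector $\boldsymbol{e}$ belongs to a basis of $\CL$. Cutting a bounded number of bonds therefore leaves a segment, with $N$ sites, of the fixed cylinder $\mathbb{Z}^2/\mathbb{Z}\boldsymbol{e}$. The limit is governed by the Perron eigenvalue of a finite transfer matrix. It is analytic in $K$ and $H$, unlike~\eref{ons}.

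Hence {\it equation~\eref{ons} holds for all $K,H>0$ if and only if $\delta(N,m)\to\infty$}. The conditions $m\to\infty$ and $N/m\to\infty$ of~\cite{turban16} imply $\delta\to\infty$, but on a ring the second is not necessary. For example, take $m=\lfloor\alpha N\rfloor$ with $0<\alpha<1$ irrational. A fixed vector $(x,y)$ belonging to $\CL$ for infinitely many $N$ must have $\alpha y\in\mathbb{Z}$, so it vanishes. The singularity then develops although the number of turns stays bounded. For $N=2m+1$, on the contrary, $(1,2)\in\CL$ and the limit is analytic.

\section{Conclusion}

The multispin chain in a field has been solved at every finite $m$. Its spectrum is given by the factorisation~\eref{fac} with the two sign conditions~\eref{adm}, its correlation length by~\eref{xi}, and all its correlation functions by~\eref{pf}. A problem of dimension $2^{m-1}$ is reduced in this way to one equation of degree $m$ in $z+1/z$. Appendix~C shows that for $m\geq5$ no expression of the eigenvalues by radicals exists.

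The correspondence with the 2D model found in~\cite{turban16} is sharpened in two respects. The ferromagnetic rings which develop the Onsager singularity are characterised exactly. Moreover the correlations distinguish three regimes, with $\xi$ of order $m$, $m^2$ and $m^3$. The last regime requires competing couplings and displays the modulation~\eref{theta}. The solution relies on free fermions, and we make no claim about the Potts chains of~\cite{turban17} with more than two states.

\appendix

\section{Location and ordering of the roots}
\setcounter{section}{1}

From~\eref{P} and~\eref{gamma},
\be
P(\e^w)=|s_K|\,\bigl[\cosh\gamma(w)+\sgn K\,\cosh mw\bigr]\,.
\ee
On the imaginary axis $\cosh\gamma\geq\cosh\gamma_0$, with equality only at $\e^w=1$. The only possible root on the unit circle is thus $z=1$, for $K<0$ and $H=H_c$. By symmetry it is enough to consider $w=\kappa+i\varphi$ with $\kappa>0$ and $0\leq\varphi\leq\pi$. Since $\re\gamma\geq0$, such a point is a root exactly when
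\be
f(w):=mw-\gamma(w)=i\pi\ell\,,
\ee
with $\ell$ odd for $K>0$ and even for $K<0$. We treat both parities together.

In the open half-strip, $x=\cosh w$ lies in the upper half-plane, $\gamma$ is analytic, and
\be
\gamma'(w)^2=\frac{x+1}{x-x_-}\cdot\frac{x-1}{x-x_+}\,,\qquad x_\pm=\frac{A\pm1}{B}\geq1\,.
\ee
Each of the two factors has its argument in $(-\pi,0)$, so $\gamma'$ is never real\footnote{This is an elementary instance of the Harnack property of spectral curves~\cite{kenyon06}, which suggested the argument.}. At $w=i\varphi$ one has $\gamma'=-iB\sin\varphi/\sinh\gamma$. Hence $\im f'=-\im\gamma'>0$ throughout the open half-strip.

It follows that $\partial_\varphi\re f=-\im f'<0$. For each $\kappa>0$, let $\varphi(\kappa)$ be the zero of $\re f$ in $(0,\pi)$ if there is one. Otherwise set $\varphi(\kappa)=0$ when $\re f(\kappa)\leq0$, and $\varphi(\kappa)=\pi$ when $\re f(\kappa+i\pi)\geq0$. The functions $\varphi(\kappa)$ and
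\be
\Phi(\kappa)=\im f\bigl(\kappa+i\varphi(\kappa)\bigr)
\ee
are continuous. Where $0<\varphi(\kappa)<\pi$ we have $f'\,dw=i\,d\Phi$, and therefore
\be
\frac{d\Phi}{d\kappa}=\frac{|f'|^2}{\im f'}>0\,.
\ee
The other values of $\kappa$ form at most three intervals, because $\cosh m\kappa$ is an increasing, strictly convex function of $\cosh\kappa$:
\begin{itemize}
\item $\cosh m\kappa\leq A-B\cosh\kappa$ holds on $(0,\kappa_0]$, where $\varphi=0$ and $\Phi=0$.
\item $\cosh m\kappa\leq B\cosh\kappa-A$ holds on a compact interval $J$, possibly empty, where $\varphi=0$ and $\Phi=\pi$.
\item $\cosh m\kappa\geq A+B\cosh\kappa$ holds on $[\kappa_m,\infty)$, where $\varphi=\pi$ and $\Phi=m\pi$.
\end{itemize}
On these intervals $\re f$ vanishes only at $\kappa_0$, at $\kappa_m$ and at the ends of $J$. When $H=H_c$ the first interval is empty and $\kappa_0=0$. In that case $\re f(i\varphi)<0$ for $\varphi>0$, so $\varphi(\kappa)$ and $\Phi(\kappa)$ still tend to zero with $\kappa$.

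Thus $\Phi$ increases from $0$ to $m\pi$, strictly outside the three intervals. Each value $\pi\ell$ with $2\leq\ell\leq m-1$ is taken at a single point, which lies in the open half-strip. The same holds for $\ell=1$ when $J$ is empty. Otherwise the ends of $J$ are the two real roots $w_{\pm1}$, which merge when $J$ is a point. The labels $0$ and $m$ correspond to $\kappa_0$ and $\kappa_m+i\pi$. The monotonicity of $\Phi$ gives the strict ordering used in section~4.

\section{Leading amplitude of the two-spin correlation function}

For $m=2$ the sum~\eref{Gsum} has a single term, the non-vanishing correlation function of the ordinary chain. Let $m\geq3$, with generic real couplings. The $\nu_\ell$ are non-zero, so we must show that $\eta$ takes different values on the two leading roots. By~\eref{nueta}, $\eta_\ell^2=Y(\zeta_\ell)$, where
\be\fl
Y(z)=\frac{n(z)}{n(1/z)}=\frac{\alpha_+-z}{1-\alpha_-z}\cdot\frac{\alpha_--z}{1-\alpha_+z}\,,\qquad\alpha_\pm=\e^{\pm2|K|}\tanh H\,.
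\label{Y}
\ee
For a given $Y\geq0$, the equation $z[n(z)-Yn(1/z)]=0$ is real, of degree at most two, with discriminant $s_K^2s_H^2(1-Y)^2+4Y>0$. Hence $\eta_\ell$ is real only if $\zeta_\ell$ is real.

For $K<0$, $\eta_0$ is then real while $\eta_{\pm2}$ are not. For $K>0$ and complex $\zeta_{\pm1}$, we have $\eta_{-1}=\overline{\eta_1}\neq\eta_1$.

Suppose that $K>0$ and that $\zeta_{\pm1}$ are real. They lie in $(0,1)$ and satisfy $d(\zeta_{\pm1})<-s_K$. On $(0,1)$ the function $d$ increases from $-\infty$, and it reaches $-s_K$ at the smallest zero of~\eref{nn}, which is $\alpha_-$. So $\zeta_{\pm1}\in(0,\alpha_-)$. On this interval both factors in~\eref{Y} are positive and decreasing, since $\alpha_+\alpha_-<1$. Therefore $Y(\zeta_1)\neq Y(\zeta_{-1})$.

Finally, let $H\to H_c$ from one side, with $K<0$. Then
\be
\nu_0\to\frac{ms_K}{m^2s_K-s_H}\,,\qquad \eta_0-\frac{1}{\eta_0}=-\frac{\zeta_0-\zeta_0^{-1}}{t(\zeta_0)}\to-\frac{2}{ms_K}\,.
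\ee
Both $\nu_0$ and $\eta_0$ have real non-zero limits, and the other roots stay simple. Thus~\eref{Gsum} holds on this line too, with $\CA_{0,\pm2}\neq0$.

\section{Solvability by radicals}

Treat $\e^K$ and $\e^H$ as independent variables, and let $\mathbb{K}=\mathbb{C}(\e^K,\e^H)$. With $x=(z+1/z)/2$, the equation $P=0$ reads
\be
T_m(x)-B'x+A'=0\,,\qquad A'=\frac{c_Kc_H}{s_K}\,,\quad B'=\frac{s_H}{s_K}\,,
\label{cheb}
\ee
where $T_m$ is the Chebyshev polynomial. For $m\leq4$ this equation is solvable by radicals, and by~\eref{p} and~\eref{spec} so is the spectrum.

Let $m\geq5$, and let $G$ be the Galois group of $z^mP$ over $\mathbb{C}(A',B')$, that is, its monodromy group. It permutes the pairs $\{\zeta_j,1/\zeta_j\}$ and may invert some of them.

For generic $B'$ the critical points of $T_m(x)-B'x$ are simple. The critical values are distinct as well, since their derivatives with respect to $B'$ are minus the critical points. The monodromy of~\eref{cheb} in $A'$ is transitive and generated by transpositions, so it is the full symmetric group. This is Hilbert's argument, see~\cite{serre92}. A small loop around a generic point of the line $A'-B'+1=0$ takes one root $x$ around~1, and so inverts a single $\zeta_j$. Hence $G$ is the group of all signed permutations of $m$ objects.

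The field $\mathbb{K}$ is obtained from $\mathbb{C}(A',B')$ by extracting square roots, because $A'\pm B'=\cosh2(\widetilde H\pm H)$ with $\e^{-2\widetilde H}=\tanh K$. Any radical extension of $\mathbb{K}$ thus lies in a solvable Galois extension of $\mathbb{C}(A',B')$. Over such a field the Galois group still contains every perfect subgroup of $G$. For $m\geq5$ the even permutations and the even numbers of inversions generate a perfect subgroup. It acts transitively on the numbers
\be
\Lambda^2=2s_K\prod_{\zeta\in S}(-1/\zeta)
\ee
associated with the $2^{m-1}$ admissible polynomials. These numbers are distinct. Otherwise $\prod_{j\in I}\zeta_j^2=1$ identically for some non-empty $I$, and inverting one $\zeta_j$ would give $\zeta_j^4=1$, which is impossible.

Each eigenvalue therefore has degree $2^{m-1}$ over every radical extension of $\mathbb{K}$. For $m\geq5$ the characteristic polynomial of $\tens{T}$ is irreducible, and none of its roots can be expressed by radicals.

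\end{document}
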